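# Deciding multistationarity is ∃ℝ-complete, and the Nondegeneracy Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that deciding whether a mass-action reaction network is multistationary is complete for the existential theory of the reals. This holds even for reversible networks with at most two molecules in each complex. For the same networks, bistability is ∃ℝ-complete, unconditional absolute concentration robustness is ∀ℝ-complete, and multistationarity can require doubly exponential ratios of rate constants. We also disprove the Nondegeneracy Conjecture of Joshi and Shiu. For every $k\ge3$ there is a bimolecular network whose maximum number of positive steady states is $k$, but which never has more than two nondegenerate ones.

## 1. Introduction

A *reaction network* is a finite set of reactions $y\to y'$ between complexes $y,y'\in\mathbb Z_{\ge0}^n$. Positive rate constants $\kappa$ define the mass-action system
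$$\dot x=f_\kappa(x)=\sum_{y\to y'}\kappa_{y\to y'}\,x^y\,(y'-y).$$
Let $S$ be the span of the vectors $y'-y$. The network is *full-dimensional* if $S=\mathbb R^n$, *bimolecular* if every complex has at most two molecules, and *reversible* if it contains the reverse of each reaction.

A *steady state* always means a positive zero of $f_\kappa$. It is *nondegenerate* if the Jacobian restricted to $S$ is invertible, and *stable* if all eigenvalues of this restriction have negative real part.

A network is *multistationary* if, for some $\kappa$, it has two steady states in one coset of $S$. It is *nondegenerately multistationary*, or *bistable*, if both can be taken nondegenerate, or stable. It has *unconditional absolute concentration robustness* (ACR) in a species if, for every $\kappa$, steady states exist and all give that species the same concentration.

### Previous results

Which networks are multistationary? This is a central open question of reaction network theory [15]. Partial answers include:

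- deficiency theory [9];
- injectivity criteria [8] and degree-theoretic criteria [7];
- theorems that lift multistationarity from subnetworks [3, 14];
- classifications of small networks [16].

Because multistationarity and ACR are difficult to check, Joshi, Kaihnsa, Nguyen and Shiu [13] studied them in random reversible bimolecular networks. They obtained thresholds by finding a small multistationary motif and lifting it.

NP-hardness is known for related tasks, such as recognizing autocatalysis [1] and finding steady states for given rate constants [20]. I know of no earlier hardness theorem for multistationarity of a network.

A second question is whether degenerate steady states matter. Let $\mathrm{cap}_{\rm pos}$ be the maximum number of steady states in a coset of $S$, over all cosets and all $\kappa$. Define $\mathrm{cap}_{\rm nondeg}$ in the same way, counting only nondegenerate steady states. The **Nondegeneracy Conjecture** [16, Conjecture 2.3] states that
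$$\mathrm{cap}_{\rm pos}<\infty\quad\Longrightarrow\quad \mathrm{cap}_{\rm pos}=\mathrm{cap}_{\rm nondeg}.$$
It matters because the lifting theorems require nondegeneracy. It is known for certain small networks [16, 21] and when $\dim S=1$ [17]. Feliu, Henriksson and Pascual-Escudero [10] proved that $2\le \mathrm{cap}_{\rm pos}<\infty$ and $\mathrm{cap}_{\rm nondeg}\ge1$ imply $\mathrm{cap}_{\rm nondeg}\ge2$.

### New results

The class ∃ℝ consists of the problems reducible in polynomial time to deciding existential sentences about real polynomial equations and inequalities. It contains NP. The complements of its problems form ∀ℝ.

**Theorem 1.** *From an existential sentence over the reals one can compute, in polynomial time, a full-dimensional reversible bimolecular network with a species $X_0$ such that:*

1. *If the sentence is false, then for every $\kappa$ there is exactly one steady state, and it is nondegenerate.*
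2. *If the sentence is true, then for some $\kappa$ there are at least three nondegenerate steady states with distinct values of $x_0$, and two of them are stable.*

*Consequently multistationarity, nondegenerate multistationarity and bistability are ∃ℝ-complete, both for arbitrary networks and for reversible bimolecular networks. Unconditional ACR in a given species is ∀ℝ-complete for reversible bimolecular networks.*

Thus no polynomial-time criterion characterizes multistationarity unless P = ∃ℝ. Unless NP = ∃ℝ, no system of polynomial-size, efficiently checkable certificates covers all multistationary networks, even in the class studied in [13].

The next result needs no complexity assumption.

**Theorem 2.** *For every $n$ there is a bistable reversible bimolecular network with $n^{O(1)}$ species and reactions such that, whenever it has two steady states, the forward and backward rate constants of some reaction satisfy $\kappa^+/\kappa^-\ge 2^{2^n}$.*

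**Theorem 3.** *For every $k\ge3$ there is a full-dimensional bimolecular network with $\mathrm{cap}_{\rm pos}=k$ and $\mathrm{cap}_{\rm nondeg}=2$.*

Theorem 3 disproves the conjecture. It also shows that the bound $2$ from [10] cannot be improved, however large $\mathrm{cap}_{\rm pos}$ is. The networks in Theorem 3 are not reversible.

### Method

The obstacle in Theorem 1 is that a reduction cannot prescribe any rate constant. In a reversible network it cannot even prescribe the direction of a flux.

We build a network whose steady states correspond to the solutions of one scalar equation $\mathcal H(\tau)=\text{const}$. For each $\tau$, the rate constants determine a point $(u,v)$ and a positive *defect*, which measures departure from an ideal irreversible regime. The network measures this defect itself, so that
$$\mathcal H'\ \ge\ \text{defect}-P(u,v)$$
for a quartic form $P$ whose positivity at some point is hard to decide. Conversely, if $P$ takes a positive value, then $\mathcal H'$ can be made negative.

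Opening a feedback loop to obtain a scalar equation is a familiar idea [2], as is doing arithmetic with steady states [6]. The repeated squaring behind Theorem 2 follows [12]. The realization of maps in Section 6 is inspired by Gale duality [4]. That section can be read independently.

## 2. A hard family of quartic forms

We use a theorem of Mnëv [19]; see also [22] and [18, §4]. It is ∃ℝ-complete to decide whether there are points $p_i\in\mathbb R^2$ for which all determinants $\det(p_j-p_i,\,p_k-p_i)$, $i<j<k$, have prescribed nonzero signs. These determinants are quadratic forms in the coordinates. Hence it is ∃ℝ-hard to decide solvability of
$$g_k(t)>0\quad\text{for all }k,\qquad t\in\mathbb R^d, \tag{1}$$
where the $g_k$ are integer quadratic forms.

Put $h(x,y)=(x-y)^2$.

**Lemma 1.** *From (1) one can compute in polynomial time a quartic form in variables $u_i,v_k\in\mathbb R^2$,*
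$$P(u,v)=\sum_i q_i(u_i)+\sum_k\mu_k\big(2z_k(u)h(v_k)-h(v_k)^2\big),\qquad z_k(u)=\sum_i z_{ki}(u_i), \tag{2}$$
*which takes a positive value if and only if (1) is solvable. The $q_i$ are rational quartic forms, the $z_{ki}$ are rational quadratic forms, and the $\mu_k$ are positive rationals.*

*Moreover, if $P(u,v)>0$ with all $u_i\in[-1,1]^2$, then some $t\in[-2,2]^d$ satisfies $g_k(t)\ge\sqrt{P(u,v)}$ for all $k$.*

*Proof.* Write $g_k=\sum_i c_{ki}L_i(t)^2$ with rational coefficients and rational linear forms $L_i$, where $L_i=t_i$ for $i\le d$. Put $K_0=2+6\max_k\sum_i|c_{ki}|$.

Take a pair $u_i=(x_i,y_i)$ for each $L_i$, and set $t=(x_1y_1,\dots,x_dy_d)$. Let $\epsilon,a,s_k,s_i'$ denote the squares of the first coordinates of further pairs. Define
$$\begin{aligned}P_0(u)=\epsilon^2&-\sum_i\Big[(x_i^2-a)^2+(x_iy_i-L_i(t))^2+(y_i^2+2\epsilon+s_i'-a)^2\Big]\\&-\sum_k\Big(\sum_i c_{ki}y_i^2-K_0\epsilon-s_k\Big)^2 .\end{aligned}$$

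If $t$ solves (1), scale it so that all $|L_i(t)|<1$. Take $a=x_i=1$, $y_i=L_i(t)$ and a small $\epsilon>0$. Suitable $s_k,s_i'\ge0$ make all subtracted squares vanish, so $P_0>0$.

Conversely, suppose $P_0(u)>0$. Each expression whose square is subtracted then has absolute value less than $\epsilon$. In particular $a>y_i^2+\epsilon$. Rescale $u$ so that $a=1$. If all $u_i$ were in $[-1,1]^2$, this does not decrease $\epsilon$. Now $\epsilon<1$, $y_i^2<1$ and $|x_iy_i|<2$, so
$$|y_i^2-x_i^2y_i^2|<\epsilon,\qquad |x_i^2y_i^2-L_i(t)^2|<5\epsilon .$$
Hence $g_k(t)>(K_0-1)\epsilon-(K_0-2)\epsilon=\epsilon\ge\sqrt{P_0}$.

Finally, $P_0$ is a quadratic form in the monomials $x_i^2,x_iy_i,y_i^2$. Write each cross term $\pm2\mu ww'$, with $\mu>0$, as $\mu(z^2-w^2-w'^2)$, where $z=w\pm w'$. Then use
$$z^2=\max_{v}\big(2zh(v)-h(v)^2\big)+\max_{v'}\big(-2zh(v')-h(v')^2\big).$$
This gives a form (2) with $\max_vP(u,v)=P_0(u)$. ∎

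## 3. Signals and chains

Our networks have three kinds of species: *primary species*, *signals* and *intermediates*. A species is *balanced* if its time derivative is zero. The *flux* of a reversible reaction is its forward rate minus its backward rate.

Given primary or signal species $A,B$, possibly equal, we may introduce a new signal $Z$ by one of the *defining reactions*
$$A+B\rightleftarrows Z,\qquad 0\rightleftarrows A+Z,\qquad A\rightleftarrows 2Z .$$
At zero flux, $\log x_Z$ equals $\log x_A+\log x_B$, or $-\log x_A$, or $\frac12\log x_A$, up to an additive constant determined by $\kappa$.

Let $f$ be a linear form with dyadic rational coefficients in the log-concentrations of primary species. Using binary expansions, polynomially many defining reactions produce a new signal $[f]$ such that $\log x_{[f]}=f+\text{const}$ whenever all defining fluxes vanish. We call $f$ its *nominal value*. The nominal value of a primary species is its own log-concentration.

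**Lemma 2.** *Let $Y_1,\dots,Y_p$ be primary species and put $y_i=\frac12\log x_{Y_i}$. Let $\gamma\in\mathbb Z^p$, let $c$ be a dyadic linear form in the log-concentrations of other primary species, and let $\varepsilon>0$. There is a list of reversible bimolecular reactions, called a chain, with the following properties. It uses the $Y_i$, signals, and its own intermediates, and its length depends only on $\gamma$ and $\varepsilon$.*

*(a) Its reaction vectors sum to $\gamma$, with zero entries at all other species. Its intermediates are balanced exactly when all its reactions have the same flux $j$.*

*(b) For given positive concentrations of the other species, the intermediates have a unique balanced state, which is positive. The negative of their Jacobian block has positive principal minors.*

*(c) If the intermediates are balanced and the defining fluxes vanish, then*
$$j=e^{\beta}\sinh(\alpha-\gamma\cdot y),\qquad e^{-\beta}=\lambda_0e^{-c}+\sum_{l\ge1}\lambda_le^{\varepsilon_l\cdot y}. \tag{3}$$
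*Here the $\varepsilon_l$ are fixed vectors of norm at most $\varepsilon$, and $e^{2\alpha}=\prod_l\kappa_l^+/\kappa_l^-$, the product over the chain. Whatever the rate constants of the defining reactions, the numbers $\alpha\in\mathbb R$ and $\lambda_l>0$ can be prescribed arbitrarily by choosing those of the chain.*

*Proof.* Put $\Delta=-2\gamma\cdot y$, $Y_0=[\Delta]$ and $\gamma_0=1$. If $f_i$ is the nominal value of $Y_i$, then $\sum_{i=0}^p\gamma_if_i=0$. Let $N$ be a large power of two. Set
$$Y_i^{(0)}=0,\qquad Y_i^{(q)}=[qf_i/N]\quad(0<q<N),\qquad Y_i^{(N)}=Y_i ,$$
where $0$ is the empty complex.

Form a list of ordered pairs in rounds $q=1,\dots,N$. For each $i=0,\dots,p$, round $q$ contains $|\gamma_i|$ copies of $(Y_i^{(q)},Y_i^{(q-1)})$ if $\gamma_i>0$, and of the reversed pair if $\gamma_i<0$. Call the pairs $(B_1,A_2),\dots,(B_{n-2},A_{n-1})$. Put $A_1=Y_0$, $B_{n-1}=0$ and $A_n=B_n=[c]$. The chain is
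$$I_{l-1}+A_l\rightleftarrows I_l+B_l\qquad(1\le l\le n),$$
where $I_0=I_n=[-\Delta/2]$ and $I_1,\dots,I_{n-1}$ are the intermediates. Part (a) follows by telescoping.

Put $k_l^+=\kappa_l^+x_{A_l}$ and $k_l^-=\kappa_l^-x_{B_l}$, with the empty complex contributing a factor $1$. Put $W_l=\prod_{q\le l}k_q^+/k_q^-$, with $W_0=1$. The flux of reaction $l$ is
$$k_l^+W_{l-1}\Big(\frac{x_{I_{l-1}}}{W_{l-1}}-\frac{x_{I_l}}{W_l}\Big).$$
In the variables $x_{I_l}/W_l$, the balance equations form a Dirichlet problem on a path with positive conductances and positive boundary values. Its matrix is positive definite, and its solution lies between the boundary values. This proves (b).

Summing the differences along the path gives
$$j\sum_l\frac1{k_l^+W_{l-1}}=x_{I_0}(1-W_n^{-1}),\qquad W_n=e^{2\alpha+\Delta}.$$
So the formula for $j$ in (3) holds with
$$e^{-\beta}=\sum_l\frac{W_n^{1/2}}{2x_{I_0}k_l^+W_{l-1}} .$$
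The $l$-th term is a constant times $e^{\Delta-t_l}$. Here $t_1=\Delta$, and $t_{l+1}-t_l$ is the nominal value of $A_{l+1}$ minus that of $B_l$.

Within a round these increments have the form $\pm f_i/N$ and sum to zero. Thus, for $l<n$, the form $\Delta-t_l$ is linear in $y$ with coefficients $O(1/N)$. Also $\Delta-t_n=-c$. This gives (3) for large $N$. Multiplying $\kappa_l^+$ and $\kappa_l^-$ by a common factor rescales only the $l$-th term and preserves $\alpha$, which proves the last assertion. ∎

## 4. A module that measures its own defect

We now construct one fixed module, independent of the instance (1). In this section all chains obey (3). The letter $C$ and the notation $O(\cdot)$ refer to absolute constants.

### 4.1 Weighted projections

We need a known fact [23, 24]. If $\Gamma$ has full row rank, then
$$(\Gamma G\Gamma^T)^{-1}\Gamma G\ \text{ is bounded uniformly over positive diagonal matrices }G=\operatorname{diag}(g). \tag{4}$$
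Indeed, by Cramer's rule and Cauchy–Binet, this matrix sends $c$ to a convex combination of the vectors $(\Gamma_J^T)^{-1}c_J$, where $\Gamma_J$ runs over the invertible column submatrices.

Consequently
$$Q(g)=I-\Gamma^T(\Gamma G\Gamma^T)^{-1}\Gamma G$$
is uniformly bounded. Its diagonal entries lie in $[0,1]$, because $G^{1/2}QG^{-1/2}$ is an orthogonal projection. It is Lipschitz in $\log g$, because $\partial Q/\partial\log g_r=-(I-Q)e_re_r^TQ$.

### 4.2 The ideal response

Let $\Omega=(-1,1)^2$ and $\mathbf 1=(1,1)$. Let $a_1,\dots,a_m$ list the 49 grid points $(i,k)/16$ with $|i|,|k|\le3$, together with $N_0$ copies of each of $\pm e_1,\pm e_2$. Put $\ell_r(u)=1+a_r\cdot u$.

Choose an integer matrix $\Gamma$ of full row rank, with columns $\gamma_r$, such that
$$\ker\Gamma=\{(s+a_r\cdot X)_r: s\in\mathbb R,\ X\in\mathbb R^2\}.$$
The positive vectors in this kernel are exactly the vectors $s\,\ell(u)$ with $s>0$ and $u\in\Omega$.

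Define
$$\Sigma(u)=\sum_r\frac{a_ra_r^T}{\ell_r(u)},\qquad T(u)=\Sigma(u)^{-1}\Sigma(0).$$
Then $T$ is even, has rational Taylor coefficients at $0$, and satisfies $T(0)=I$.

Write the coordinates of $T(u)b$ as $(1-u_i^2)\tilde b_i$. The copies of $\pm e_i$ contribute $2N_0\operatorname{diag}\big((1-u_i^2)^{-1}\big)$ to $\Sigma(u)$, while the grid contributes a bounded matrix. So $\tilde b=b+O(|b|/N_0)$ uniformly on $\Omega$. Fix $N_0$ so large that
$$\tfrac12\le \tilde b_i\le 2\qquad\text{whenever } b\in[\tfrac34,\tfrac54]^2. \tag{5}$$

A *weight* is a vector $w\in\mathbb Q^m$ with $\sum w_r=0$. Put
$$\psi_w=\sum_r w_r\log\ell_r,\qquad D_w(u,b)=\nabla\psi_w(u)\cdot T(u)b .$$
We claim that
$$w\cdot Q(\ell(u))\,c=D_w(u,b)\qquad\text{for } c_r=a_r\cdot b. \tag{6}$$
Indeed, $\rho=Q(\ell(u))c$ satisfies $(\ell_r\rho_r)_r\in\ker\Gamma$ and $c-\rho\perp\ker\Gamma$. The first condition gives $\rho_r=s+a_r\cdot X/\ell_r$ for some $s,X$. The second gives $\sum a_r(c_r-\rho_r)=0$. Since $\sum a_r=0$, we get $X=T(u)b$, and (6) follows. In particular $|D_w(u,b)|\le C|w||b|$ on $\Omega$.

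**Lemma 3.** *There are weights satisfying the following estimates on all of $\Omega$.*

*(a) For each rational binary form $q$ of degree 2 or 4, there is a weight $w(q)$, linear in $q$, with $D_{w(q)}(u,\mathbf 1)=q(u)+O(\|q\|\,|u|^6)$. If $q$ is quartic, then also $D_{w(q)}(u,e_1)=O(\|q\|\,|u|^4)$.*

*(b) There is $w_*$ with $D_{w_*}(u,\mathbf 1)=O(|u|^6)$ and $D_{w_*}(u,e_1)=h(u)+O(|u|^4)$.*

*(c) There is $w_\circ$ with $|u|^6\le D_{w_\circ}(u,b)\le C|u|^6$ for $b\in[\frac34,\frac54]^2$.*

*Proof.* For each grid point $a$, the odd function
$$\tfrac12\log\frac{1+a\cdot u}{1-a\cdot u}=a\cdot u+\frac{(a\cdot u)^3}3+\frac{(a\cdot u)^5}5+O(|u|^7)$$
has the form $\psi_w$. These 5-jets span the rational odd polynomials of degree at most 5. Indeed, a functional annihilating them gives a polynomial in $a$ of degree at most 5 that vanishes on a $7\times7$ grid, so the functional is zero.

We may therefore choose an odd $\psi_w$ with any rational 5-jet $\psi_3+\psi_5$, where subscripts give degrees. Then $D_w(u,\mathbf 1)$ is even and vanishes at $0$. Its quadratic part is $(\partial_1+\partial_2)\psi_3$. Its quartic part is $(\partial_1+\partial_2)\psi_5$ plus a rational form depending linearly on $\psi_3$. The operator $\partial_1+\partial_2$ maps forms of each positive degree onto forms of the preceding degree.

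This gives (a) near the origin, taking $\psi_3=0$ when $q$ is quartic. It gives (b) near the origin by taking $\psi_3=(u_1-u_2)^3/3$. Boundedness of $D_w$ extends the estimates to $\Omega$.

For (c), define $\chi$ by $\chi(0)=0$ and
$$\chi'(t)=t^6\prod_{a\in\{1,\,1/16,\,2/16,\,3/16\}}(1-a^2t^2)^{-1}.$$
Partial fractions in $t^2$ show that $8\chi(u_1)+8\chi(u_2)=\psi_{w_\circ}$ for some weight $w_\circ$. Now use (5), together with $t^6\le(1-t^2)\chi'(t)\le Ct^6$ and $|u|^6\le4(u_1^6+u_2^6)$. ∎

### 4.3 The module

The module has a primary species for each row of $\Gamma$ and one for each column. Denote half their log-concentrations by $\xi$ and $\zeta$ respectively, and put $y=(\xi,\zeta)$.

The *inputs* are $b\in\mathbb R^2$ and $\sigma\in\mathbb R$. Later they will be dyadic linear forms in the log-concentrations of species outside the module. For each $r$ and each sign, include a chain with accuracy $\varepsilon$, with vector $(\gamma_r,\pm e_r)$, and with
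$$c_r^\pm=a_r\cdot b\pm K^r\sigma .$$
The *outputs* are
$$\rho_r=a_r\cdot b-\gamma_r\cdot\xi,\qquad \pi=\sum_rK^r(K^r\sigma-\zeta_r).$$
The chain vectors are the columns of
$$\widehat\Gamma=\begin{pmatrix}\Gamma&\Gamma\\ I&-I\end{pmatrix}.$$
This matrix has full row rank, and its columns sum to zero. The module is balanced exactly when $j_r^+=j_r^-=:j_r$ and $\Gamma j=0$.

**Lemma 4.** *There are absolute constants $K\in\mathbb N$ and $\varepsilon>0$ such that, for all rate constants and inputs, the module has a unique balanced state, depending smoothly on the inputs. Each such state has a defect $\delta\in(0,4m)$ and a position $u\in\Omega$ with the following properties.*

*(a) For every weight $w$ and every $b'\in\mathbb R^2$,*
$$\delta\le\partial_\sigma\pi\le C\delta,\qquad |\partial_b\pi|+|\partial_\sigma\rho|\le C\delta,$$
$$\big|w\cdot(\partial_b\rho)b'-D_w(u,b')\big|\le C\delta|w||b'| .$$

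*(b) At zero inputs, the chain rate constants can be chosen to give the state $y=0$, any prescribed position, and arbitrarily small defect.*

*(c) For fixed rate constants, $\delta\ge\frac12$ whenever $|\sigma|$ is sufficiently large, uniformly in $b$.*

*(d) If $\delta<\frac12$, then the product of $\kappa^+/\kappa^-$ over all chain reactions of the module is at least $1/\delta$.*

*(e) The negative of the Jacobian of the balance equations with respect to $y$ has positive principal minors.*

*Proof.* Until $K$ and $\varepsilon$ are fixed, implied constants are independent of them. For each chain put
$$\varphi_r^\pm=\alpha_r^\pm-\gamma_r\cdot\xi\mp\zeta_r ,$$
and, suppressing indices,
$$g=e^\beta\cosh\varphi,\qquad \theta=\tanh\varphi=j/g,\qquad p=\lambda_0e^{\beta-c}\in(0,1),\qquad s=\theta p .$$
Define the defect by
$$\delta_r=2-s_r^+-s_r^-\in(0,4),\qquad \delta=\sum_r\delta_r .$$

*Existence and uniqueness.* Regard the vector $\beta$ as fixed. The balance equations say that $y$ is a critical point of $\sum e^\beta\cosh\varphi$, which is strictly convex and coercive. So they have a unique solution $y=\Xi(\beta)$. With $\widehat G=\operatorname{diag}(g_r^\pm)$ and $\Theta=\operatorname{diag}(\theta_r^\pm)$,
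$$D\Xi=(\widehat\Gamma\widehat G\widehat\Gamma^T)^{-1}\widehat\Gamma\widehat G\,\Theta=O(1)$$
by (4). For any variation, denoted by a dot, (3) gives
$$\dot\beta=p\,\dot c+O\big(\varepsilon(1-p)|\dot y|\big)$$
in each chain. For small $\varepsilon$, the map $y\mapsto\Xi(\beta(c,y))$ is therefore a contraction with constant at most $\frac12$. Its unique fixed point is smooth in $c$ and satisfies $|\dot y|\le C|\dot c|$.

The negative of the Jacobian is $\widehat\Gamma\widehat G(\widehat\Gamma^T-\Theta\,\partial_y\beta)$. Apply (4) to the submatrix $\widehat\Gamma_R$ formed by any set $R$ of rows. The corresponding principal submatrix equals $\widehat\Gamma_R\widehat G\widehat\Gamma_R^T\,(I+O(\varepsilon))$. This proves (e) for small $\varepsilon$.

*Linearization.* Since $|\theta|(1-p)\le1-s$,
$$E_r^\pm:=\theta_r^\pm\dot\beta_r^\pm=s_r^\pm\dot c_r^\pm+O(\varepsilon\delta|\dot c|). \tag{7}$$
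Differentiating the fluxes gives
$$\dot j_r/g_r^\pm=E_r^\pm-\gamma_r\cdot\dot\xi\mp\dot\zeta_r .$$
Put
$$\bar E=\frac{E^++E^-}2,\quad \tilde E=\frac{E^+-E^-}2,\quad \frac1{\bar g_r}=\frac12\Big(\frac1{g_r^+}+\frac1{g_r^-}\Big),\quad \omega_r=\frac{g_r^--g_r^+}{g_r^-+g_r^+},$$
and let $Q=Q(\bar g)$. Adding and subtracting the two equations for $\dot j_r$, and using $\Gamma\dot j=0$, gives
$$\Gamma^T\dot\xi=(I-Q)\bar E,\qquad \dot\zeta_r=\tilde E_r-\omega_r(Q\bar E)_r . \tag{8}$$

We have $|s_r^+-s_r^-|\le\delta_r$ and $|\omega_r|\le2\delta_r$. The second bound is trivial if $\delta_r\ge\frac12$. Otherwise $1-\delta_r<\theta_r^\pm<1$, and it follows from $\omega_r=(\theta_r^+-\theta_r^-)/(\theta_r^++\theta_r^-)$.

*Response to $\sigma$.* Here $\dot c_r^\pm=\pm K^r$. Equations (7) and (8) give
$$K^r-\dot\zeta_r=K^rd_r+O\Big(\sum_{t\ne r}K^t\delta_r\delta_t\Big)+O(\varepsilon K^m\delta), \tag{9}$$
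where
$$2d_r=(1-\omega_rQ_{rr})(1-s_r^+)+(1+\omega_rQ_{rr})(1-s_r^-).$$
Clearly $d_r\le\delta_r$. We claim that $d_r\ge\delta_r/16$. By symmetry assume $\omega_r\ge0$.

- If $s_r^-\le\frac12$, then $d_r\ge\frac14\ge\delta_r/16$.
- If $s_r^->\frac12$, then $\theta_r^->\frac12$, so $g_r^-/g_r^+=\theta_r^+/\theta_r^-<2$. Hence $\omega_r<\frac13$ and $d_r\ge\delta_r/3$.

For $t<r$ we have $K^{r+t}\delta_r\delta_t\le4K^{2r-1}\delta_r$. Multiplying (9) by $K^r$ and summing therefore gives
$$\partial_\sigma\pi\ \ge\ \Big(\frac1{16}-\frac CK\Big)\sum_rK^{2r}\delta_r-C\varepsilon K^{2m}\delta .$$
Fix $K$ large and then $\varepsilon$ small, so that the right side is at least $\delta$. With these constants fixed, (9) also gives $\partial_\sigma\pi\le C\delta$. Moreover $\bar E=O(\delta)$, so $\partial_\sigma\rho=O(\delta)$.

*Response to $b$.* In direction $b'$ we have $\dot c_r^\pm=c_r':=a_r\cdot b'$. Thus $\bar E=c'+O(\delta|b'|)$ and $\tilde E=O(\delta|b'|)$. By (8),
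$$\dot\zeta=O(\delta|b'|),\qquad \dot\rho=Qc'+O(\delta|b'|).$$
If $\delta<\frac12$, then $j$ is a positive vector in $\ker\Gamma$. Define the position $u$ by $j\propto\ell(u)$. Since $j_r/\bar g_r=(\theta_r^++\theta_r^-)/2\in(1-\delta,1)$, we get $Q=Q(\ell(u))+O(\delta)$. If $\delta\ge\frac12$, put $u=0$; the same estimate holds because $Q$ is bounded. Now (6) completes the proof of (a).

*Remaining assertions.* For (b), take all $\alpha_r^\pm$ large. Then choose the $\lambda$'s so that, at $y=0$, we have $j_r^\pm=\ell_r(u)$ and every $p_r^\pm$ is close to $1$.

For (c) and (d), note that $\sum\varphi_r^\pm=\sum\alpha_r^\pm$, because the columns of $\widehat\Gamma$ sum to zero. Suppose $\delta<\frac12$. Then every $\theta$ exceeds $1-\delta$, so every $e^{2\varphi}$ exceeds $1/\delta$. This proves (d).

It also shows that, for fixed rate constants, all $\varphi_r^\pm$ lie in a compact subinterval of $(0,\infty)$. Since $\frac12<p<1$, the differences $\beta-c$ are bounded. The equation $j_1^+=j_1^-$ now bounds $c_1^+-c_1^-=2K\sigma$. This proves (c). ∎

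## 5. Proofs of Theorems 1 and 2

Reduce the given sentence to (1), and take $P$ from Lemma 1. In this section $B$ denotes a bound that is computable in polynomial time from $P$ and may increase from line to line. It never depends on the rate constants or on the integer $M$ introduced below.

### 5.1 Connecting the modules

Take a primary species $X_0$ and put $\tau=\log x_0$. Use a first-layer module $(i)$ for each $u_i$ and a separate second-layer module $(k)$ for each $v_k$. Their inputs are
$$b^{(i)}=\tau\mathbf 1,\qquad \sigma^{(i)}=M^2\tau,$$
$$b^{(k)}=\tau\mathbf 1+\eta\Big(\sum_iw(z_{ki})\cdot\rho^{(i)}\Big)e_1,\qquad \sigma^{(k)}=M\tau .$$
Put $\tilde z_k(u)=\sum_iD_{w(z_{ki})}(u_i,\mathbf 1)$. Choose a rational $\eta>0$ of polynomial bit length such that all $\eta\,w(z_{ki})$ are dyadic and $|\eta\tilde z_k|\le\frac14$ whenever all $u_i\in\Omega$.

Define weights
$$w^{(i)}=w(q_i)-\Lambda w_\circ,\qquad w^{(k)}=\mu_k\big(2\eta^{-1}w_*-w(h^2)\big)-\Lambda w_\circ ,$$
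and set
$$F(u,v)=\sum_iD_{w^{(i)}}(u_i,\mathbf 1)+\sum_kD_{w^{(k)}}\big(v_k,\mathbf 1+\eta\tilde z_k(u)e_1\big).$$
For $\Lambda=0$, Lemma 3(a,b) gives $|F-P|\le B\big(\sum|u_i|^6+\sum|v_k|^6\big)$. Take $\Lambda$ to be this $B$. By Lemma 3(c), for all $u_i,v_k\in\Omega$,
$$P-B\Big(\sum|u_i|^6+\sum|v_k|^6\Big)\ \le\ F\ \le\ P . \tag{10}$$
Since $P$ is homogeneous of degree four, $F$ takes a positive value if and only if $P$ does.

Define two linear forms in the primary log-concentrations:
$$R=\sum_iw^{(i)}\cdot\rho^{(i)}+\sum_kw^{(k)}\cdot\rho^{(k)},\qquad H=M^2\sum_i\pi^{(i)}+M\sum_k\pi^{(k)}-R .$$
Fix the rate constants. Each $\tau$ determines the balanced states of the first layer, and then those of the second. Let $\mathcal H(\tau)$ be the resulting value of $H$. Let $(u,v)$ be the positions of these states, and let $\delta_{\rm I},\delta_{\rm II}$ be the sums of the defects in the two layers.

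Primes now denote derivatives with respect to $\tau$. Lemma 4(a) gives, in the first layer,
$$(\pi^{(i)})'\ge(M^2-C)\delta^{(i)},\qquad w\cdot(\rho^{(i)})'=D_w(u_i,\mathbf 1)+O(|w|M^2\delta^{(i)}).$$
Hence $(b^{(k)})'=\mathbf 1+\eta\tilde z_k(u)e_1+O(BM^2\delta_{\rm I})$. Since each defect is bounded, a second application gives
$$(\pi^{(k)})'\ge(M-C)\delta^{(k)}-BM^2\delta_{\rm I},\qquad |R'-F(u,v)|\le B(M^2\delta_{\rm I}+M\delta_{\rm II}).$$
Combining these estimates, and using also the upper bounds in Lemma 4(a), we obtain
$$(M^4-BM^3)\delta_{\rm I}+(M^2-BM)\delta_{\rm II}\ \le\ \mathcal H'+F(u,v)\ \le\ BM^4(\delta_{\rm I}+\delta_{\rm II}). \tag{11}$$

Enlarge $B$ to an integer at least 2 that also bounds $|F|$ and the absolute value of the coefficient of $\tau$ in $R$. Set $M=2B$. Then $\tau$ has a positive coefficient in the linear form $H$, and
$$\mathcal H'(\tau)\ \ge\ \tfrac12M^4\delta_{\rm I}-F(u,v). \tag{12}$$
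By Lemma 4(c), $\mathcal H'\ge1$ for large $|\tau|$. Thus, for all rate constants,
$$\mathcal H(\tau)\to\pm\infty\quad\text{as }\tau\to\pm\infty. \tag{13}$$

### 5.2 The network and its steady states

Choose a positive integer $N_1$ clearing the denominators of $H$. The network consists of all chains, the defining reactions of all required signals, and the *closing reaction*
$$[N_1H]\rightleftarrows0 .$$
It is reversible and bimolecular. It is computable in polynomial time, since the module is fixed and all linear forms have coefficients of polynomial bit length.

For each primary or signal species, let the corresponding entry of a vector $\nu$ be the coefficient of $\tau$ in its nominal value. Put $\nu=0$ on intermediates. Then $\nu$ is orthogonal to every defining reaction vector and to the total vector of every chain. Its entry $\nu_H$ at $[N_1H]$ is positive. So whenever the intermediates are balanced,
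$$\nu\cdot f_\kappa(x)=-\nu_H\,j_{\rm cl}, \tag{14}$$
where $j_{\rm cl}$ is the closing flux.

At a steady state, therefore, $j_{\rm cl}=0$. By Lemma 2(a), the chains have no net effect on signals. The balance equations of the signals, taken in reverse order of introduction, now force every defining flux to vanish. Thus (3) holds and all modules are balanced. The equation $j_{\rm cl}=0$ becomes
$$\mathcal H(\tau)=H_*. \tag{15}$$
The two closing rate constants do not affect $\mathcal H$, and their ratio can give $H_*$ any real value. Conversely, each solution of (15) determines exactly one steady state.

The same elimination applies to the linearized equations, using Lemmas 2(b) and 4(e). It shows that a vector in the kernel of the Jacobian is determined by its variation $\dot\tau$, and that $\mathcal H'(\tau)\dot\tau=0$. So the full Jacobian is invertible wherever $\mathcal H'(\tau)\ne0$. By (13) this occurs for some $H_*$, so the network is full-dimensional.

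**If the sentence is false,** then $F\le P\le0$. Since $\delta_{\rm I}>0$, (12) gives $\mathcal H'>0$ everywhere, for all rate constants. By (13) there is exactly one steady state, and it is nondegenerate.

**If the sentence is true,** choose $(u,v)$ with $F(u,v)>0$. By Lemma 4(b), we can choose rate constants so that at $\tau=0$ all modules have state zero, these positions, and arbitrarily small defects. Then (11) gives $\mathcal H'(0)<0$.

Take $H_*$ to be a regular value of $\mathcal H$ slightly below $\mathcal H(0)$. By (13), equation (15) has finitely many solutions, and at least three. All give nondegenerate steady states. At the smallest and largest solutions, $\mathcal H'>0$.

### 5.3 Stability

We make these last two steady states stable simultaneously. Multiply both closing rate constants by $t>0$. This does not move the steady states. Order the species as follows: intermediates, signals, first-layer species, second-layer species, $X_0$. Let $J$ be the Jacobian at either steady state.

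At $t=0$, all leading principal minors of $-J$ except the last are positive. We check this by successive Schur complements. Passing to logarithmic variables only rescales columns by positive numbers, so we may do so.

- For the intermediates, use Lemma 2(b).
- After eliminating them, the chains contribute nothing to the signal rows. The signal block is $\sum_e r_e\,n_en_e^T$, summed over defining reactions. Here $r_e>0$ is the common forward and backward rate, and $n_e$ is the reaction vector restricted to signals. The $n_e$ form an invertible triangular matrix, so this block is positive definite.
- Eliminating the signals sets the variations of all defining fluxes to zero. The remaining block for the module species is block triangular, and Lemma 4(e) applies to its diagonal blocks.

These minors stay positive for small $t>0$. The final Schur complement has the sign of the $\tau$-derivative of $-\dot x_0$ along the curve on which all other species are balanced. On that curve, (14) gives $-\dot x_0=\nu_Hj_{\rm cl}$. Its derivative is a positive multiple of $t\,(\mathcal H'(\tau)+O(t))$, and so is positive. Thus, for small $t>0$, all leading principal minors $m_i$ of $-J$ are positive at both steady states.

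Now use the scaling of Fisher and Fuller [11]. Let $D=\operatorname{diag}(1,s,s^2,\dots)$ with $s\to0^+$. The $i$-th elementary symmetric function of the eigenvalues of $-JD$ is $(m_i+o(1))s^{i(i-1)/2}$. So these eigenvalues are asymptotic to $s^{i-1}m_i/m_{i-1}$, where $m_0=1$. Hence one small $s$ makes $JD$ stable at both steady states.

The field $x\mapsto f_\kappa(Dx)$ is a mass-action field for the same network. Its steady states are the points $D^{-1}x^*$, with Jacobians $J(x^*)D$. This completes the proof of assertions 1 and 2 of Theorem 1.

### 5.4 Completeness

Hardness follows from assertions 1 and 2. For membership, multistationarity is an existential sentence in $\kappa$ and two concentration vectors. Large exponents can be handled by repeated squaring.

Let $J_S$ be the restricted Jacobian in a rational basis of $S$. Nondegeneracy is expressed by the existence of an inverse of $J_S$. By Lyapunov's theorem, stability is expressed by the existence of an invertible $L$ with $J_S^TL^TL+L^TLJ_S=-I$.

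Every reversible network has a steady state for every $\kappa$ [5]. So unconditional ACR fails in such a network exactly when, for some $\kappa$, two steady states differ in the given species. This is again an existential condition. Theorem 1 is proved. ∎

### 5.5 Proof of Theorem 2

Apply the construction to the solvable system
$$t_0t_i>0\ \ (1\le i\le n),\qquad t_0^2-2t_0t_1>0,\qquad t_i^2-t_0t_{i+1}>0\ \ (1\le i<n).$$
The resulting network is bistable and has size $n^{O(1)}$.

Every solution satisfies $0<t_n/t_0<2^{-2^{n-1}}$. A solution in $[-2,2]^{n+1}$ therefore has $t_0t_n\le4\cdot2^{-2^{n-1}}$. By Lemma 1 and (10), $F\le16\cdot2^{-2^n}$ everywhere.

Suppose some rate constants give two steady states. By Rolle's theorem, $\mathcal H'(\tau)=0$ for some $\tau$. There (12) gives $\delta_{\rm I}\le16\cdot2^{-2^n}$. For $n\ge3$, Lemma 4(d) shows that the product of $\kappa^+/\kappa^-$ over the chains of a first-layer module is at least $2^{2^n-4}$.

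The number $L$ of factors is an absolute constant, so one factor is at least $2^{(2^n-4)/L}$. Increasing $n$ by a constant finishes the proof. ∎

## 6. Proof of Theorem 3

Notation in this section is independent of the preceding sections. Let $\Omega=(-1,1)^k$, and let $\mathcal L$ be the $\mathbb Q$-span of the functions
$$\log(1+a\cdot u),\qquad a\in\mathbb Q^k,\quad \|a\|_1<1 .$$
We first realize the fibres of any map with components in $\mathcal L$ as sets of steady states. We then construct such a map with one fibre of size $k$ and all other fibres of size at most two.

**Lemma 5.** *Let $\Phi:\Omega\to\mathbb R^k$ have components in $\mathcal L$. There are a full-dimensional bimolecular network and a surjection $\kappa\mapsto c(\kappa)\in\mathbb R^k$ such that the steady states for $\kappa$ correspond bijectively to $\Phi^{-1}(c(\kappa))$. A steady state is nondegenerate exactly when $D\Phi$ is invertible at the corresponding point.*

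*Proof.* After multiplying $\Phi$ by a positive integer, we may assume that each $e^{\Phi_i}$ is a Laurent monomial in finitely many forms $\ell_r=1+a_r\cdot u$.

We use species $X_1,\dots,X_k$, together with auxiliary species introduced in order. We describe the state in which all auxiliary species are balanced. Two operations on fluxes are available. A reaction $V\to V'+V''$ duplicates the flux entering $V$, provided no other reaction consumes $V$. Directing several fluxes into one species adds them.

Start with $0\to A$, and call its constant flux $2s$. Send a copy of this flux into each of $A_1,\dots,A_k$. Add the reactions
$$A_i+X_i\to P_i^++X_i,\qquad A_i\to P_i^- .$$
The fluxes into $P_i^\pm$ are $s(1\pm u_i)$, where $(1+u_i)/(1-u_i)$ is a positive constant times $x_i$. Thus $x\mapsto u$ is a diffeomorphism from $\mathbb R^k_{>0}$ onto $\Omega$.

Since $\|a_r\|_1<1$, a positive integer multiple of $\ell_r$ is a combination of all the $1\pm u_i$ with positive integer coefficients. Duplicate and add fluxes accordingly to feed a species $L_r$, and add $L_r\to0$. Its concentration is then a positive constant times $\ell_r(u)$.

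For a new species $Z$, the reactions
$$V\to V+Z,\qquad V'+Z\to V'$$
make $x_Z$ proportional to $x_V/x_{V'}$, without affecting $V$ or $V'$. Either $V$ or $V'$ may be the empty complex, which contributes a factor $1$. Repetition produces any Laurent monomial. So we obtain species $Z_i$ with concentrations proportional to $e^{\Phi_i(u)}/x_i$. Finally add
$$0\xrightarrow{\ b_i\ }X_i,\qquad X_i+Z_i\to Z_i .$$

For given $x_1,\dots,x_k>0$, the auxiliary equations are triangular. They have a unique solution, which is positive, and their Jacobian is invertible. Eliminating them leaves
$$\dot x_i=b_i\big(1-e^{\Phi_i(u)-c_i}\big),$$
where $c_i-\log b_i$ depends only on rate constants other than $b_1,\dots,b_k$. This gives the bijection and the surjectivity. Taking a Schur complement gives the assertion about nondegeneracy.

For full dimensionality, take one consuming reaction for each auxiliary species, together with the inflows of the $X_i$. Their reaction vectors form an invertible triangular matrix. ∎

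Consider the $k$ points $p_0=0$ and $p_i=e_i/2$ for $1\le i\le k-1$.

**Lemma 6.** *Let $f$ be a rational polynomial vanishing at all $p_i$, and let $\eta>0$. There is $\phi\in\mathcal L$ with $\|\phi-f\|_{C^5(\bar\Omega)}<\eta$ that has the same 5-jet as $f$ at every $p_i$.*

*Proof.* Let $\mathcal L_0$ consist of the elements of $\mathcal L$ that vanish at all $p_i$. Its closure in $C^5(\bar\Omega)$ is a real vector space. We first show that this closure contains $f$. Put
$$\Lambda(u,\theta)=\log\Big(1+2\sum_{i=1}^k(e^{\theta_i}-1)u_i\Big).$$
This function is analytic near $\bar\Omega\times\{0\}$. It satisfies $\Lambda(p_0,\theta)=0$ and $\Lambda(p_i,\theta)=\theta_i$ for $i\ge1$.

For a multi-index $\alpha\ne0$, take the forward difference of order $\alpha$ in $\theta$ at $0$. Use a small step $h>0$ with $e^h$ rational. The result lies in $\mathcal L$. If $|\alpha|\ge2$ or $\alpha=e_k$, it lies in $\mathcal L_0$, by the formulas for $\Lambda(p_i,\theta)$.

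After division by $h^{|\alpha|}$, this difference converges in $C^5$, as $h\to0$, to $q_\alpha(u)=\partial_\theta^\alpha\Lambda(u,0)$. This is a polynomial whose top-degree part is a nonzero multiple of $u^\alpha$.

Hence the $q_\alpha$ with $|\alpha|\ge2$ or $\alpha=e_k$, together with $1,u_1,\dots,u_{k-1}$, form a basis of the polynomials. These $q_\alpha$ vanish at all $p_i$, whereas no nonzero combination of $1,u_1,\dots,u_{k-1}$ does. So $f$ is a combination of these $q_\alpha$, and lies in the closure of $\mathcal L_0$.

Let $\mathcal J$ record all derivatives of orders 1 to 5 at the $p_i$. It takes rational values on $\mathcal L_0$ and on $f$. Choose $\phi_1,\dots,\phi_N\in\mathcal L_0$ whose images form a $\mathbb Q$-basis of $\mathcal J\mathcal L_0$. By approximation, $\mathcal Jf$ lies in their real span. Being rational, it lies in their rational span.

For $\phi\in\mathcal L_0$ close to $f$, we therefore have $\mathcal J(f-\phi)=\sum c_l\,\mathcal J\phi_l$ with small rational $c_l$. The function $\phi+\sum c_l\phi_l$ has the required properties. ∎

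*Proof of Theorem 3.* Write $u=(s,t)\in\mathbb R^{k-1}\times\mathbb R$. Each $p_i$ has $t=0$, and we also write $p_i$ for its $s$-coordinate. Put
$$r(s,t)=t^2+\prod_{i=0}^{k-1}|s-p_i|^2 .$$
Let $\rho$ be the distance from $u$ to $\{p_0,\dots,p_{k-1}\}$. On $\bar\Omega$, the function $r$ lies between two positive multiples of $\rho^2$. Constants below may depend on $k$, but not on $\eta$.

Apply Lemma 6 to the components of the map $(r,\,rs)$, and average the result under $t\mapsto-t$. We obtain
$$\Phi=(\Phi_0,\Phi_1)=(r+E_0,\ rs+E_1)\in\mathbb R\times\mathbb R^{k-1},$$
with components in $\mathcal L$. The errors $E_0,E_1$ are even in $t$, and Taylor's theorem gives
$$|\partial^\alpha E_0|+|\partial^\alpha E_1|\le C\eta\,\rho^{5-|\alpha|}\qquad(|\alpha|\le2).$$
For small $\eta$ we have $\Phi_0\ge r/2$. So $\Phi_0$ vanishes exactly at the $p_i$, and $\Phi^{-1}(0)$ consists of these $k$ points. At each of them $D\Phi=0$.

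Away from the $p_i$, write
$$\frac{\Phi_1}{\Phi_0}=s+G,\qquad G=\frac{E_1-sE_0}{\Phi_0}.$$
The quotient rule gives $|\partial^\alpha G|\le C\eta\rho^{3-|\alpha|}$ for $|\alpha|\le2$. Thus $G$, extended by zero at the $p_i$, is even in $t$ and has $C^2$ norm $O(\eta)$. The same is true of $E_0$.

Any function with these two properties has $t$-derivative $O(\eta|t|)$. It is therefore $O(\eta)$-Lipschitz as a function of $(s,t^2)$. It follows that
$$(s,t^2)\longmapsto(r+E_0,\ s+G) \tag{16}$$
is an $O(\eta)$-Lipschitz perturbation of the bi-Lipschitz map $(s,t^2)\mapsto(r,s)$. For small $\eta$, the map (16) is itself bi-Lipschitz, and in particular injective.

A nonzero value of $\Phi$ has $\Phi_0>0$ and determines $(\Phi_0,\Phi_1/\Phi_0)$. By (16) it determines $(s,t^2)$. So every nonempty fibre other than $\Phi^{-1}(0)$ has the form $\{(s,\pm t)\}$. Near any point with $t\ne0$, the map $\Phi$ is bi-Lipschitz, so $D\Phi$ is invertible there.

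Now apply Lemma 5. When $c(\kappa)=0$, the network has exactly $k$ steady states, all degenerate. For every other $\kappa$ it has at most two steady states, and for some $\kappa$ it has two nondegenerate ones. Hence $\mathrm{cap}_{\rm pos}=k$ and $\mathrm{cap}_{\rm nondeg}=2$. ∎

## References

1. J. L. Andersen, C. Flamm, D. Merkle, P. F. Stadler, *Maximizing output and recognizing autocatalysis in chemical reaction networks is NP-complete*, arXiv:1110.6051.
2. D. Angeli, J. E. Ferrell, E. D. Sontag, *Detection of multistability, bifurcations, and hysteresis in a large class of biological positive-feedback systems*, Proc. Natl. Acad. Sci. USA 101 (2004).
3. M. Banaji, C. Pantea, *The inheritance of nondegenerate multistationarity in chemical reaction networks*, SIAM J. Appl. Math. 78 (2018).
4. F. Bihan, F. Sottile, *Gale duality for complete intersections*, Ann. Inst. Fourier 58 (2008).
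5. B. Boros, *Existence of positive steady states for weakly reversible mass-action systems*, SIAM J. Math. Anal. 51 (2019).
6. H. Buisman, H. ten Eikelder, P. Hilbers, A. Liekens, *Computing algebraic functions with biochemical reaction networks*, Artificial Life 15 (2009).
7. C. Conradi, E. Feliu, M. Mincheva, C. Wiuf, *Identifying parameter regions for multistationarity*, PLoS Comput. Biol. 13 (2017).
8. G. Craciun, M. Feinberg, *Multiple equilibria in complex chemical reaction networks: I. The injectivity property*, SIAM J. Appl. Math. 65 (2005).
9. M. Feinberg, *Foundations of Chemical Reaction Network Theory*, Springer, 2019.
10. E. Feliu, O. Henriksson, B. Pascual-Escudero, *The generic geometry of steady state varieties*, arXiv:2412.17798.
11. M. E. Fisher, A. T. Fuller, *On the stabilization of matrices and the convergence of linear iterative processes*, Proc. Cambridge Philos. Soc. 54 (1958).
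12. J. E. Goodman, R. Pollack, B. Sturmfels, *The intrinsic spread of a configuration in $\mathbb R^d$*, J. Amer. Math. Soc. 3 (1990).
13. B. Joshi, N. Kaihnsa, T. D. Nguyen, A. Shiu, *Prevalence of multistationarity and absolute concentration robustness in reaction networks*, arXiv:2301.10337.
14. B. Joshi, A. Shiu, *Atoms of multistationarity in chemical reaction networks*, J. Math. Chem. 51 (2013).
15. B. Joshi, A. Shiu, *A survey of methods for deciding whether a reaction network is multistationary*, Math. Model. Nat. Phenom. 10 (2015).
16. B. Joshi, A. Shiu, *Which small reaction networks are multistationary?*, SIAM J. Appl. Dyn. Syst. 16 (2017).
17. K. Lin, X. Tang, Z. Zhang, *Multistationarity of reaction networks with one-dimensional stoichiometric subspaces*, CSIAM Trans. Appl. Math. 3 (2022).
18. J. Matoušek, *Intersection graphs of segments and ∃ℝ*, arXiv:1406.2636.
19. N. E. Mnëv, *The universality theorems on the classification problem of configuration varieties and convex polytopes varieties*, Lecture Notes in Math. 1346, Springer, 1988.
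20. M. S. Reis, *Finding steady-state solutions for ODE systems of zero, first and homogeneous second-order chemical reactions is NP-hard*, arXiv:1803.00618.
21. A. Shiu, T. de Wolff, *Nondegenerate multistationarity in small reaction networks*, Discrete Contin. Dyn. Syst. Ser. B 24 (2019).
22. P. W. Shor, *Stretchability of pseudolines is NP-hard*, in Applied Geometry and Discrete Mathematics, Amer. Math. Soc., 1991.
23. G. W. Stewart, *On scaled projections and pseudoinverses*, Linear Algebra Appl. 112 (1989).
24. M. J. Todd, *A Dantzig–Wolfe-like variant of Karmarkar's interior-point linear programming algorithm*, Oper. Res. 38 (1990).
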